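# A degenerate end can carry a continuum of ergodic conformal measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Falk and Tukia decomposed the conformal measures of a Kleinian group according to the ends of its quotient, and left open whether the pieces are ergodic. We prove ergodicity and uniqueness, in all dimensions, for ends with a sequence of bounded cross-sections. Our main result is that ergodicity fails in general, even for closed surface groups without parabolics. We construct such a group whose single degenerate end carries a continuum of mutually singular ergodic conformal measures of the critical dimension.

## 1. Introduction

Let $\Gamma$ be a non-elementary Kleinian group acting on the ball $\mathbf B^n$. Write $\Lambda$ for its limit set, $\Omega$ for its domain of discontinuity, and $M=\mathbf B^n/\Gamma$. A finite measure $\mu$ on the sphere is *$\alpha$-conformal* if $\mu(\gamma A)=\int_A|\gamma'|^\alpha d\mu$ for all $\gamma\in\Gamma$ and all Borel sets $A$.

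Following [AFT], an *end* is a connected open set $E\subset M$ with compact non-empty boundary and non-compact closure. Let $\Lambda_E$ be the set of $\xi\in\Lambda$ for which the projection of the ray $[0,\xi)$ eventually stays in $E$, at a distance from $\partial E$ tending to infinity.

### Previous results

Suppose the Poincaré series converges at $\alpha$. In a complete collection of ends in the sense of [AFT], let $E_1,\dots,E_p$ be those with $\Lambda_{E_i}\ne\emptyset$. The main theorem of Anderson, Falk and Tukia [AFT] says that each $\Lambda_{E_i}$ carries a non-zero $\alpha$-conformal measure, and that every $\alpha$-conformal measure on $\Lambda$ is a sum of such measures. So there are at least $p$ mutually singular ones. The theorem gives no upper bound, and the authors state that they are unable to prove ergodicity.

An exact count is known under bounded geometry. Suppose that $n=3$, that $\Gamma$ is tame with $\Omega\neq\emptyset$, and that the injectivity radius of $M$ is bounded below. Then each degenerate end carries exactly one 2-conformal probability measure, and it is ergodic. This is due to Sullivan [Su] for singly degenerate surface groups and to Bishop and Jones [BJ] in general.

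Later work treats atoms of these measures [FMS] and conformal measures for regular covers [BS]. Landesberg [L] reduced the classification of horospherically invariant Radon measures for finitely generated groups to the classification of ergodic conformal measures. For the geometrically infinite case he refers to the partial results in [BJ] and [AFT]. To my knowledge, it was not known whether a degenerate end can carry even two ergodic conformal probability measures of the same dimension.

### New results

**Theorem A.** *Let $S$ be a closed orientable surface of genus $g\ge4$. There is a purely loxodromic Kleinian group $\Gamma\cong\pi_1(S)$ acting on $\mathbf B^3$ with the following properties.*

1. *The quotient $M\cong S\times\mathbb R$ has one convex cocompact end and one degenerate end $E$.*
2. *The set of ergodic 2-conformal probability measures carried by $\Lambda_E$ has the cardinality of the continuum. These measures are non-atomic and mutually singular.*

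For such a group the critical exponent is 2, the Poincaré series converges at 2, and $p=1$ (see [AFT, §§2, 5]). So the ergodicity question of [AFT] has a negative answer. Without the bound on the injectivity radius, the theorems of Sullivan and Bishop–Jones fail even if "one" is replaced by "countably many".

By the correspondence in [L, §1.3], $\mathrm{PSL}_2(\mathbb C)/\Gamma$ then carries a continuum of non-proportional ergodic horospherically invariant Radon measures, all invariant under the frame flow.

The second theorem gives the missing upper bound under a geometric hypothesis. Say that $E$ has *width at most $k$* if there are $r<\infty$ and sets $F_j\subset M$ such that:

- each $F_j$ has at most $k$ points, and the $F_j$ leave every compact set;
- for each $\xi\in\Lambda_E$, the projection of $[0,\xi)$ passes within $r$ of $F_j$ for all large $j$.

**Theorem B.** *Let $n\geq2$ and $\alpha\ge(n-1)/2$. If $E$ has width at most $k$, then $\Lambda_E$ carries at most $k$ ergodic $\alpha$-conformal probability measures, and they span all $\alpha$-conformal measures carried by $\Lambda_E$. In particular, if $k=1$, the measure that [AFT] associates to $E$ is ergodic and unique up to scale.*

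A degenerate end has width one as soon as it is exited by one sequence of separating surfaces of bounded diameter. This holds under bounded geometry, but it also allows arbitrarily short geodesics. Theorem B therefore extends the Bishop–Jones count to such ends and to all exponents at which the Poincaré series converges. Theorem A concerns only $\alpha=2$ and $g\geq4$.

### Idea of the construction

We build an end in which Brownian motion coming from infinity follows, with high probability, any prescribed branch of a binary tree. The cross-sections have fixed genus, so there is no room to place many branches side by side. Instead we let the branches pass over one another inside a Margulis tube.

Seen from the boundary of a rank-one cusp, Brownian motion makes jumps of infinite variance. It therefore tends to overshoot any fixed window, as in the fluctuation theory of random walks [Sp]. We place the other branches in that window.

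The geometry uses Agol's octahedral blocks [Ag] and the infinite Dehn filling method of Bonahon and Otal [BO]. The weighted energy estimates are of Agmon type. Theorem B is a variant of the Harnack argument in [Su].

## 2. Proof of Theorem B

The restriction of a conformal measure to an invariant set is conformal. The density of one conformal measure with respect to another of the same dimension is invariant. Hence two ergodic ones are proportional or mutually singular. It therefore suffices to show that if $\mu_1,\dots,\mu_m$ are non-zero, mutually singular, $\alpha$-conformal and carried by $\Lambda_E$, then $m\le k$.

Let $P(x,\eta)=(1-|x|^2)/|x-\eta|^2$, and put
$$u_i(x)=\int P(x,\eta)^\alpha d\mu_i(\eta),\qquad u=\sum u_i,\qquad \mu=\sum\mu_i .$$
The functions $u_i$ descend to $M$, and $\log u_i$ is $\alpha$-Lipschitz.

By the Besicovitch differentiation theorem, for $\mu_i$-almost every $\xi$,
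$$\lim_{s\to0}\frac{(\mu-\mu_i)(B(\xi,s))}{\mu(B(\xi,s))}=0,\qquad \liminf_{s\to0}\frac{\mu(B(\xi,s))}{s^{n-1}}>0 .$$
Fix such a point $\xi\in\Lambda_E$. Since $2\alpha\ge n-1$, the second property gives $\int|t\xi-\eta|^{-2\alpha}d\mu(\eta)\to\infty$ as $t\to1$.

The kernel $|t\xi-\eta|^{-2\alpha}$ is a decreasing function of $|\xi-\eta|$, and is bounded uniformly in $t$ outside each neighbourhood of $\xi$. Integrating over its level sets and using the first property, we get $(u-u_i)(t\xi)/u(t\xi)\to0$.

The Lipschitz bound now shows that, for all large $j$, some point of $F_j$ satisfies $u_i>u/2$. Different indices $i$ require different points, so $m\le k$. ∎

The rest of the paper proves Theorem A. The dimension is now 3, and the letters $n,k,p$ are free for other uses.

## 3. Blocks and Dehn filling

Write $S$ as a $g$-holed sphere $Z$ with one-holed tori $Y_1,\dots,Y_g$ attached along curves $c_1,\dots,c_g$. Choose non-separating curves $t_a\subset Y_a$, and curves $z_1,\dots,z_{g-3}$ that cut $Z$ into pants. All these curves together form a pants decomposition $\mathcal P$. Let $\Pi_a$ be the pair of pants $Y_a\setminus t_a$.

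For $\gamma\in\mathcal P$, cut $S$ along the other curves of $\mathcal P$, and let $S_\gamma$ be the open component containing $\gamma$. Choose a curve $\gamma^*\subset S_\gamma$ that crosses $\gamma$ once if $S_\gamma$ is a one-holed torus, and twice if it is a four-holed sphere. Define the *block*
$$\beta(\gamma)=(S_\gamma\times[0,1])\setminus\big(\gamma\times\{0,1\}\cup\gamma^*\times\{1/2\}\big).$$
Each half of it consists of one or two regular ideal octahedra [Ag, §2]. So it has a finite-volume hyperbolic metric with totally geodesic boundary. The boundary consists of a lower and an upper copy of each pair of pants in $S_\gamma\setminus\gamma$, realized as thrice-punctured spheres.

A word in the alphabet $\mathcal P$ determines a hyperbolic manifold. Take one block for each letter, and glue each upper pair of pants to its lower copy in the next block that has one. The gluing isometries are canonical, because thrice-punctured spheres are rigid.

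Fix a large $y_0$. In upper half-space coordinates, a cusp of a block that meets the boundary is a strip
$$\{(s,x,y):s\in\mathbb R/\mathbb Z,\ 0\le x\le\kappa,\ y>y_0\}.$$
These strips are glued side by side. A cyclic chain of strips forms a rank-two cusp, and a bi-infinite chain forms a rank-one cusp. In the boundaryless manifolds below only these two kinds of chain occur, so those manifolds are complete.

Take a geometrically finite surface group whose conformal boundary is a closed surface on the lower side and $S\setminus\mathcal P$ on the upper side [Mas]. Cut its quotient along the upper totally geodesic pants, and call the lower part $N_*$.

Call a one-sided infinite word *full* if it contains every letter infinitely often. Attaching its blocks to $N_*$ gives a complete hyperbolic manifold $N$, all of whose cusps have rank two. As in [Ag], $N$ is the complement in $S\times\mathbb R$ of a locally finite family of essential simple curves lying in distinct levels.

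**Lemma 1.** *Let $N$ come from a full word. Let $K_i\subset N\setminus N_*$ be compact sets such that each block meets only finitely many of them, and let $\delta_i>0$.*

*Then there is a complete hyperbolic manifold $M\cong S\times\mathbb R$ without cusps, with one convex cocompact end and one degenerate end, and a proper smooth embedding into $M$ of a closed neighbourhood of $\bigcup K_i$. On $K_i$ the pulled-back metric is $\delta_i$-close to the original one in $C^2$. The image misses a neighbourhood of the convex cocompact end.*

*Proof.* We use the filling theorem of Hodgson–Kerckhoff, Bromberg and Brock–Bromberg, in the form [Mag, Theorem 1.2]:

> Fix a rank-two cusp of a geometrically finite manifold without rank-one cusps, a number $J>1$, and a small $\epsilon>0$. All sufficiently long Dehn fillings of this cusp are hyperbolic, and the complement of the $\epsilon$-thin part of the cusp is $J$-bilipschitz diffeomorphic to the complement of the $\epsilon$-Margulis tube of the core curve.

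In particular the fillings converge geometrically. On any given compact set, the maps may therefore be taken $C^\infty$-close to isometries [BP, Chapter E].

Remove from $N$ the part of the lower end beyond a smooth strictly convex closed surface. Also remove from each cusp a horoball neighbourhood lying above height $3y_0$ and away from all the $K_i$. This is possible because each cusp meets finitely many blocks. Call the result $N'$.

We fill the cusps one at a time, along slopes of the form meridian $+\,d\cdot$longitude, where the longitude lies in the level surface. Such fillings amount to Dehn twists, so filling all the cusps of $N'$ gives $S\times[0,\infty)$.

*One filling.* Suppose finitely many cusps have been filled, and the resulting hyperbolic manifold still contains all the blocks after some letter. Cut it along the pants $\Sigma$ at a late letter, into a lower part $N^-$ and a tail of blocks. Choose the letter so late that the next cusp lies in $N^-\setminus\Sigma$. The double of $N^-$ is geometrically finite without rank-one cusps. Fill the chosen cusp in this double, and let $d\to\infty$.

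The cusps of $\Sigma$ remain parabolic. By rigidity, the new holonomy of each component of $\Sigma$ is conjugate to the old one by an element tending to the identity. Near a large compact part of $\Sigma$, the almost isometry is therefore $C^\infty$-close to an exact isometry. Using a cutoff, we modify it to equal that isometry there. The image continues vertically out the cusps to an embedded totally geodesic copy of $\Sigma$.

Cut along this copy and reattach the tail. On the union of $N'$ and the solid tori already added, this step changes the metric only on a compact set, and by an arbitrarily small amount in $C^\infty$.

*The limit.* Each step affects finitely many $K_i$. We can therefore choose the fillings so that the metrics converge smoothly, the limit is $\delta_i$-close to the original on $K_i$ and 2-bilipschitz to it on $N'$, and the boundary stays strictly convex.

The limit is complete, because $N'$ is complete and the added solid tori are compact and uniformly separated. Attaching a flaring end along the convex boundary [CEG, §I.2.4] gives $M$.

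The injectivity radius of $M$ is bounded below on the flare and on the part of $N'$ below height $y_0$. Every component of the remainder is relatively compact. Hence $M$ has no cusps. The upper end is exited by essential loops of bounded length, so it is not convex cocompact and must be degenerate. ∎

## 4. Two model manifolds

### Definitions

Put $\mathbf z=z_1\cdots z_{g-3}$, and call the indices $1,\dots,g$ *rails*. An *event* is a word of one of two kinds:

- a *plain event* $c_at_a$, which uses rail $a$;
- a *junction* $c_ac_{a'}t_{a'}$ of type $(a,a')$, which uses the distinct rails $a$ and $a'$.

The *cell* of an event $e$ is the manifold of the bi-infinite word $\cdots\mathbf z\mathbf z\,e\,\mathbf z\mathbf z\cdots$. Its boundary consists of an incoming (lower) and an outgoing (upper) copy of $\Pi_a$ for each rail $a$ that it uses. We call these boundary components *ports*. Cells are always glued from an outgoing port to an incoming port on the same rail.

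The *core* of a cell is the union of the blocks of $\mathbf ze\mathbf z$, with the cusps truncated at height $2y_0$. It is compact and connected. In each type of core fix a closed *marked ball* of small radius $r_0$, at distance greater than $2r_0$ from the cusps and from the boundary of the core.

Fix three distinct rails $a,a',a''$. A *wire* is a half-infinite chain of plain cells on one rail, numbered $1,2,\dots$. A *station* is a junction cell of type $(a,a'')$ with a wire attached to each of its two $a''$-ports. These are its incoming and outgoing wires. The core and marked ball of a station are those of its junction cell.

**The track $T$** consists of stations $C_n$, $n\in\mathbb Z$, glued in increasing order along rail $a$. The shift $C_n\to C_{n+1}$ is an isometry.

The letter $t_a$ never occurs in $T$. The two $t_a$-strips in each block $\beta(c_a)$ therefore join up to form two rank-one cusps running along the whole track. We call them the *long cusps*, and write $\Theta$ for their union.

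**The bypass $X(m)$**, for $m\ge2$, is obtained from $T$ as follows.

- For each $i\ge m$, replace the station $C_{-i^5}$ by a junction cell $H_i$ of type $(a,a')$, called a *tooth*. We also write $C_{-i^5}=H_i$.
- For each integer $i<m$, let $H_i$ be a new plain cell on rail $a'$.
- For every $i\in\mathbb Z$, glue the outgoing $a'$-port of $H_{i+1}$ to the incoming $a'$-port of $H_i$.

The chain of blocks $\beta(c_a)$ is unchanged, and so is $\Theta$.

In both manifolds write $V^\circ=V\setminus\Theta$ for a subset $V$. Unless stated otherwise, the constants $c,C>0$ depend only on the finitely many types of cell.

### Analytic tools

We use standard potential theory, for which see [Gr]. Brownian motion is denoted by $W$, the hitting time of $A$ by $\tau_A$, and the Green function with Dirichlet condition on $A$ by $G_A$.

**Lemma 2.** *The manifolds $T$ and $X(m)$ are recurrent. Equivalently, there are compactly supported Lipschitz functions $0\le\eta_j\le1$ with $\eta_j\to1$ and $\int|\nabla\eta_j|^2\to0$.*

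*Proof.* Let $\mathcal D$ be the closure of the compactly supported Lipschitz functions in the norm $(\int|\nabla f|^2+\int_Bf^2)^{1/2}$, where $B$ is a fixed ball.

If a union of blocks $V$ has $q$ boundary pants, then $f_V=(1-d(\cdot,V))_+$ has energy at most $Cq$. This is because the unit neighbourhood of a totally geodesic thrice-punctured sphere has bounded volume.

Call $V$ *good* if $f_V\in\mathcal D$. A finite union of blocks is good, since then $f_V$ has support of finite volume. Finite unions of good sets are good. By weak compactness, so is an increasing union of good sets with a bounded number of boundary pants.

Apply the last observation in turn to cells, exhausted by the words $\mathbf z^je\mathbf z^j$, to wires, and to the whole manifold. For $T$ use the sets $\bigcup_{|n|\le j}C_n$. For $X(m)$ use $\bigcup_{|n|\le j^5}C_n\cup\bigcup_{|i|\le j}H_i$, which has four boundary pants. We obtain $1\in\mathcal D$. ∎

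**Lemma 3.** *Let $V,V'$ be two consecutive $C_n$ or two consecutive $H_i$, with common port $\Sigma$. There are a* collar *$R_\Sigma\subset V^\circ\cup V'^\circ$ of volume at most $C$, and a function $\chi_\Sigma:V^\circ\cup V'^\circ\to[0,1]$ with $|\nabla\chi_\Sigma|\le C$, which off $R_\Sigma$ equals $0$ on $V^\circ$ and $1$ on $V'^\circ$. The collars are disjoint from one another and from the marked balls of doubled radius. Moreover,*
$$\int_{R_\Sigma}f^2\le C\int_{V^\circ\cup V'^\circ}|\nabla f|^2\tag{1}$$
*for every bounded $f\in H^1_{\rm loc}$ that vanishes on the marked ball of $V$ or of $V'$.*

*Proof.* Let $d\in\{a,a'\}$ be the rail of $\Sigma$. The $c_d$-cusp of $\Sigma$ lies in a rank-one cusp. That cusp runs off in both directions through the infinitely many $\mathbf z$-blocks of the two cells, and meets no other port. Choose coordinates in it with $\Sigma=\{x=0\}$. Put a thin cone $|x|\le\delta y$ into $R_\Sigma$, and let $\chi_\Sigma$ be affine in $x/y$ there.

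If $d=a$, the other two cusps of $\Sigma$ have been removed with $\Theta$. If $d=a'$, they lie in a single rank-two cusp, which is contained in $V\cup V'$ and meets no other port. Put this whole cusp into $R_\Sigma$, and let $\chi_\Sigma$ be constant on it above height $2y_0$.

The rest of $R_\Sigma$ is a thin neighbourhood of the remaining compact part of $\Sigma$ and of the boundary torus of the rank-two cusp, if there is one. There we interpolate.

With $\theta=\log(y/y_0)$, the volume element decays like $e^{-\theta}$ along the rays $x/y=\mathrm{const}$ of the cone. It decays like $e^{-2\theta}$ along the vertical rays of a rank-two cusp. Integration by parts gives
$$\int_0^\infty f^2e^{-\lambda\theta}d\theta\le C\int_0^{\log2}f^2d\theta+C\int_0^\infty (f')^2e^{-\lambda\theta}d\theta\qquad(\lambda=1,2).$$
Together with the Poincaré inequality on the union of the two cores with $\Theta$ removed, this proves (1). ∎

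Let $K_1,\dots,K_q$ be the cores of a chain of adjacent cells. If $f$ vanishes on the marked ball of $K_1$, the Poincaré and Cauchy–Schwarz inequalities give
$$\int_{K_q}f^2\le Cq\int_{K_1\cup\dots\cup K_q}|\nabla f|^2.\tag{2}$$
If $A$ contains that marked ball, then also
$$G_A(z',z)\le Cq\qquad\text{for }z\in K_q,\ d(z,z')\ge r_0.\tag{3}$$
To see (3), replace $A$ by the ball of half the radius, which only increases $G_A$. The argument for (2) shows that the capacity between this ball and a small ball about $z\notin A$ is at least $c/q$. So the minimum of the Green function on the small sphere is at most $Cq$. Harnack's inequality and the maximum principle then give (3).

Define a *position function* $p$ on $\bigcup C_n$. Outside $\Theta$, put $p=n+\chi_\Sigma$ on the collar between $C_n$ and $C_{n+1}$, and $p=n$ on the rest of $C_n^\circ$. In a long cusp choose coordinates in which $C_n$ occupies $|x/\kappa-n|\le1/2$. Put $p=x/\kappa$ for $y\ge2y_0$, and interpolate linearly for $y_0\le y\le2y_0$. Then $|p-n|\le1$ on $C_n$.

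In the next lemma, $F$ and $Q$ are disjoint closed regions with piecewise smooth boundary in $T$ or $X(m)$, and
$$f(z)=\mathbb P_z(\tau_F<\tau_Q).$$
Off $F$ this function is subharmonic, and $\nu=\Delta f$ is a positive measure on $\partial Q$.

**Lemma 4.**

*(a) If $\rho\ge0$ is bounded, locally Lipschitz and zero on $F$, then $\int\rho^2|\nabla f|^2\le4\int f^2|\nabla\rho|^2$.*

*(b) If $A\subset Q$ is a non-empty union of marked balls, then $\mathbb P_z(\tau_F<\tau_A)\le f(z)+\int G_A(z,\cdot)\,d\nu$.*

*(c) If $\theta\geq 0$ is Lipschitz with compact support disjoint from $F$, then $\int\theta\,d\nu\le\|\nabla\theta\|_2\,\|\nabla f\|_{L^2(\operatorname{supp}\theta)}$.*

*Proof.* For (a), test $\Delta f\ge0$ against $\eta_j^2(\rho-\delta)_+^2f$ and apply Cauchy–Schwarz. Then let $j\to\infty$ and $\delta\to0$.

In (b), the right side is non-negative, harmonic off $F\cup A$ (unless it is infinite), and has lower limit at least 1 at $F$. It therefore dominates the hitting probability.

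Part (c) is integration by parts. ∎

## 5. Overshoot on the track

In $T$, let $B_n$ be the marked ball of $C_n$, with centre $x_n$. Put $B_{\le n}=\bigcup_{k\le n}B_k$ and $G_n=G_{B_{\le n}}$.

**Lemma 5.** $\displaystyle\liminf_{b\to\infty}G_0(x_b,x_1)=0$.

*Proof.* Otherwise $\varphi(b)=G_0(x_b,x_1)$ has a positive lower bound for $b\ge2$. In this proof, constants may depend on that bound.

*Step 1: linear growth.* Let $1\le n<t<b$. Put $\tau=\tau_{B_{\le n}}$ and $q=\mathbb P_{x_b}(W_\tau\in B_n)$. The strong Markov property and shift invariance give
$$\varphi(b-n+1)=\mathbb E_{x_b}G_{n-1}(W_\tau,x_n)\le Cq .$$
Using Harnack's inequality on $B_n$, we also have
$$G_{n-1}(x_b,x_t)-G_n(x_b,x_t)=\mathbb E_{x_b}G_{n-1}(W_\tau,x_t)\ge cq\,\varphi(t-n+1)\ge c.$$
Summing over $n$, the function $u=G_0(x_b,\cdot)$ satisfies
$$u(x_t)\ge c(t-1)\qquad(2\le t<b).\tag{4}$$

*Step 2: bounded absorption.* In one long cusp, let $o_n$ be the point $(0,\kappa n,2y_0)$. For $n\le0$, the probability of first hitting $B_{\le0}$ in $B_n$ is at least $c$ on a small sphere about $o_n$. On the same sphere $G_0(\cdot,o_n)\le C$. By the maximum principle, $u(o_n)$ is at most $C$ times that probability from $x_b$. These events are disjoint, so
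$$\sum_{n\le0}u(o_n)\le C.\tag{5}$$

*Step 3: crossing the cusp.* On functions of $(x,y)$ the Laplacian is $y^2(\partial_x^2+\partial_y^2)-y\partial_y$. On the box $\{|x|\le R,\ y_0\le y\le R\}$ consider
$$v_1=1-\frac{x^2}{R^2}-\frac{2y}R,\qquad v_2=y^2\Big(1-\frac{3x^2}{R^2}+\frac{2y}R\Big)-3y_0^2 .$$
Both are subharmonic there, since
$$y^{-2}\Delta v_1=\frac2{Ry}-\frac2{R^2},\qquad y^{-2}\Delta v_2=\frac{6y}R-\frac{6y^2}{R^2}.$$
The function $v_1$ is at most 1 on the bottom of the box and non-positive on the top and sides. The function $v_2$ is at most $3R^2$ on the top and non-positive on the bottom and sides.

Let $R_0\le R\le\kappa b/4$, where $R_0$ is a large constant. By (4) and Harnack's inequality, $u\ge cR$ on $\{y=y_0,\ R\le x\le3R\}$. Comparison with a translate of $v_1$ gives $u\ge cR$ at $(x,y)=(2R,R/4)$. Harnack's inequality then gives $u\ge cR$ on $\{y=R,\ |x|\le3R\}$.

Since $v_2(0,2y_0)\ge y_0^2$, comparison with translates of $v_2$ gives
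$$u\ge c/R\quad\text{on }\{y=2y_0,\ -2R\le x\le-R\}.$$
Thus each dyadic $R$ in our range contributes at least $c$ to the sum in (5). For large $b$ that sum is at least $c\log b$, a contradiction. ∎

**Lemma 6.** *Fix integers $w,s\ge1$. Let $\pi(z)$ be the probability that Brownian motion in $T$, started at $z$, first hits $\bigcup_{n\le w}C_n^\circ$ in the subset $\bigcup_{-s<n\le w}C_n^\circ$. Then $\liminf_{b\to\infty}\pi(x_b)=0$.*

*Proof.* By Lemma 5 and Harnack's inequality, $G_0(x_b,\cdot)\to0$ pointwise along some sequence of $b$. After a shift by $s$, it suffices to prove that along this sequence
$$\mathbb P_{x_b}(\tau_{C_j^\circ}<\tau_{B_{\le0}})\to0\qquad\text{for each }j\ge1.\tag{6}$$

Use Lemma 4 with $F=C_j^\circ$. Let $Q$ be the union of the balls $B_n$, $n\ne j$, and the part $\{y\ge2y_0\}$ of $\Theta$. Take $\rho=(|p-j|-1)_+^2$, and write $C_n^+=C_{n-1}\cup C_n\cup C_{n+1}$.

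The product $f|\nabla p|$ is supported in the collars and cores. For large $|n-j|$, inequalities (1) and (2) therefore give
$$\int_{C_n}f^2|\nabla\rho|^2\le C|n-j|^2\int_{C_n^+}|\nabla f|^2\le\frac C{|n-j|^2}\int_{C_n^+}\rho^2|\nabla f|^2 .$$
The inequality between the outer terms also holds for the truncation $\rho_\lambda=\min(\rho,\lambda)$. Indeed, if $\nabla\rho_\lambda$ does not vanish on $C_n$, then $\rho_\lambda\ge c\rho$ on $C_n^+$.

Each single $n$ contributes a finite amount to $\int f^2|\nabla\rho|^2$, so $\int f^2|\nabla\rho_\lambda|^2<\infty$. Apply Lemma 4(a) to $\rho_\lambda$, absorb the terms with $|n-j|$ large into the left side, and let $\lambda\to\infty$. We get $\int\rho^2|\nabla f|^2<\infty$.

By Lemma 4(c), $\nu(C_n)\le C\|\nabla f\|_{L^2(C_n^+)}$ for $|n-j|\geq3$. The other $\nu(C_n)$ are finite. Since $\rho$ grows like $n^2$, Cauchy–Schwarz gives
$$\sum_n(1+|n|)\,\nu(C_n)<\infty.$$
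By (3), $G_0(x_b,\cdot)\le C(1+|n|)$ on $C_n\cap\operatorname{supp}\nu$. Also $f(x_b)=0$ for $b\neq j$. Now (6) follows from Lemma 4(b) and dominated convergence. ∎

## 6. Passing over a window

In $X(m)$, define a target and a forbidden set by
$$A=\bigcup_{1\le i\le L}(\text{marked ball of }H_i),\qquad F=\bigcup_{|n|\le w}C_n^\circ\ \cup\ \bigcup_{i\le0}H_i .$$
It is essential below that $L$ does not depend on $w$ or $m$.

**Proposition 7.** *For every $\varepsilon>0$ there is $L=L(\varepsilon)$ with the following property. Let $w,L'\ge1$, and let $m>L$ satisfy $m^5\ge2w+3$. Then there are $b>w$ and a relatively compact smooth open set $U\subset X(m)$, with $\overline U\cap F=\emptyset$ and $A\cup A'\subset U$, such that*
$$\mathbb P_z(\tau_A<\tau_{\partial U})>1-\varepsilon\qquad(z\in A').$$
*Here $A'$ is the union of the marked balls of the first $L'$ cells in the incoming wires of $C_b$ and $C_{b+1}$.*

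*Proof.* Let $Q$ be the union of the marked balls of all $H_i$ with $i\ge1$. Let $f$ and $\nu$ be as in Lemma 4. The constants in Steps 1 and 2 do not depend on $w,m,L$.

*Step 1: a weighted energy bound.* Let $\psi(r)$ equal $0$ for $r\le w+1$, equal $r^{9/20}$ for $r\ge2w+2$, and be affine in between. Then $|\psi'(r)|\le C(1+r)^{-11/20}$. Put $\rho_i=0$ for $i\le1$ and $\rho_i=i^{9/4}$ for $i\ge2$. Define $\rho$ as follows:

- on the collar between $H_i$ and $H_{i+1}$, interpolate between $\rho_i$ and $\rho_{i+1}$ using $\chi_\Sigma$;
- on the rest of a plain cell $H_i$, put $\rho=\rho_i$;
- on the rest of each $C_n^\circ$, put $\rho=\psi(|p|)$;
- on $\Theta$, put $\rho=\psi(|p|+y-y_0)$.

These definitions match on the teeth, because $\psi(i^5)=i^{9/4}$ for $i\ge m$. The function $\rho$ vanishes on $F$.

The total energy of $\rho$ on $\Theta$ and on the collars between consecutive $C_n$ is at most
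$$C\sum_n(1+|n|)^{-11/10}+C\int_{y_0}^\infty\!\!\int_{\mathbb R}(1+|x|+y)^{-11/10}\,dx\,\frac{dy}y\le C.$$
On the collar $R_i$ between $H_i$ and $H_{i+1}$, for $i\ge3$, inequality (1) gives
$$\int_{R_i}f^2|\nabla\rho|^2\le Ci^{5/2}\int_{H_i^\circ\cup H_{i+1}^\circ}|\nabla f|^2\le\frac C{i^2}\int_{H_i^\circ\cup H_{i+1}^\circ}\rho^2|\nabla f|^2 .$$
Elsewhere $\nabla\rho=0$, apart from the collars $R_1$ and $R_2$.

Apply Lemma 4(a) to truncations of $\rho$, as in Lemma 6. Absorb the terms with $i$ larger than a fixed constant, and use $f\le1$ on the others. We obtain
$$\int\rho^2|\nabla f|^2\le C.\tag{7}$$

*Step 2: starting among the teeth.* Let $z\in\partial\Theta\cap C_n$ with $n\le-m^5$. Choose $i\ge m$ such that $i^5\le|n|<(i+1)^5$.

A chain of at most $Ci^4$ cores joins a fixed-size neighbourhood of $z$ to the marked ball of the tooth $H_i$, where $f=0$. On this chain $\rho\ge ci^{9/4}$. By (2), (7) and the sub-mean value inequality,
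$$f(z)^2\le Ci^4\,i^{-9/2}\le CL^{-1/2}.$$

By (7) and Lemma 4(c), the marked ball of $H_k$ has $\nu$-measure at most $Ck^{-9/4}$ for $k\ge2$. By (3), applied to the chain $H_1,\dots,H_k$, we have $G_A(z,\cdot)\le Ck$ on that ball. Since $G_A(z,\cdot)$ vanishes on $A$, Lemma 4(b) gives
$$\mathbb P_z(\tau_F<\tau_A)\le CL^{-1/4}+C\sum_{k>L}k^{-5/4}\le CL^{-1/4}.\tag{8}$$
Choose $L$ so that the last bound is less than $\varepsilon/2$.

*Step 3: starting far to the right.* Until it hits $\bigcup_{n\le w}C_n^\circ$, Brownian motion from $A'$ stays in $\Theta\cup\bigcup_{n>w}C_n$. This set is the same in $X(m)$ and in $T$.

Apply Lemma 6 with $s=m^5$. By Harnack's inequality and shift invariance, $\sup_{A'}\pi\le C(L')\,\pi(x_b)$ for large $b$. So we can choose $b$ with $\pi<\varepsilon/2$ on $A'$.

Outside an event of probability less than $\varepsilon/2$, the first hit is then at a point covered by Step 2. By (8) and recurrence,
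$$\mathbb P_z(\tau_A<\tau_F)>1-\varepsilon\qquad(z\in A').$$
Finally, exhaust $X(m)\setminus F$ by relatively compact smooth open sets $U$. The probabilities $\mathbb P_z(\tau_A<\tau_{\partial U})$ increase to $\mathbb P_z(\tau_A<\tau_F)$, uniformly on $A'$ by Dini's theorem. ∎

## 7. Assembling a binary tree

Let $v$ range over the finite binary strings, and let $|v|$ denote length. Put $\varepsilon_\ell=2^{-\ell-3}$ and $L_\ell=L(\varepsilon_\ell)$, so that $\sum_{\ell\ge0}\varepsilon_\ell=1/4$.

**Proposition 8.** *There is a full word whose manifold $N$ contains pairwise disjoint sets $A_v$, each a finite union of disjoint closed balls, and smooth open sets $U_v$ with compact closure in $N\setminus N_*$, such that:*

1. *each block meets only finitely many $\overline{U_v}$;*
2. *$A_v\cup A_{v0}\cup A_{v1}\subset U_v$, and $U_v\cap A_{v'}=\emptyset$ whenever $v'\ne v$ and $|v'|\le|v|$;*
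3. *$\mathbb P_z(\tau_{A_v}<\tau_{\partial U_v})>1-\varepsilon_{|v|}$ for all $z\in A_{v0}\cup A_{v1}$.*

*Proof.* We first build a network of cells, and then realize the part of it that we need by a word.

*Step 1: the network.* For each $\ell\ge0$ we build a finite piece of track, called track $\ell$. It uses the rails
$$(a,a',a'')=(1,3,4)\ \text{ for even }\ell,\qquad(a,a',a'')=(2,4,3)\ \text{ for odd }\ell .$$
Thus the rail $a''$ of level $\ell$ is the rail $a'$ of level $\ell+1$.

Each string $v$ will own a wire. The empty string owns a free-standing wire on rail 3, oriented like an incoming wire. A string of length $\ell\ge1$ owns the incoming wire of a station at a positive position on track $\ell-1$. Let $A_v$ be the union of the marked balls of cells $1,\dots,L_{|v|}$ of this wire.

Suppose the strings of length $\ell$ have received their wires. List them as $v_1,\dots,v_{2^\ell}$, in *decreasing* order of the positions of their stations. Put $w_0=1$, and do the following for $j=1,\dots,2^\ell$.

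- Choose $m_j>L_\ell$ with $m_j^5\ge2w_{j-1}+3$. If $v_j$ has a parent $v$, take $m_j$ so large that $\overline{U_v}$ meets no cell numbered $m_j$ or higher in the wire of $v_j$.
- Apply Proposition 7 in $X(m_j)$, with $\varepsilon=\varepsilon_\ell$, $w=w_{j-1}$ and $L'=L_{\ell+1}$. This gives $b_j$ and a set $U_{v_j}$.
- Choose $w_j>b_j+1$ such that $\overline{U_{v_j}}$ misses every $C_n$ with $|n|\ge w_j$.
- For each $i\ge m_j$ with $i^5<w_j$, replace cell $i$ of the wire of $v_j$ by a tooth. Use this same tooth at position $-i^5$ of track $\ell$.

Put stations at all remaining positions $|n|\le w_{2^\ell}$ of track $\ell$. Give the incoming wires at $b_j$ and $b_j+1$ to the two children of $v_j$. When all levels have been built, cut each wire off at a finite length, beyond all its teeth and all its cells met by the sets $\overline{U_v}$.

Outside the long cusps, $U_{v_j}$ meets only the $C_n$ with $w_{j-1}<|n|<w_j$ and the plain cells $H_i$ with $1\le i<m_j$. All of these occur in the network, with the same gluings, once we identify $H_i$ with cell $i$ of the wire of $v_j$. The long cusps do not depend on which positions hold teeth. So $U_{v_j}$ is isometrically a subset of the network. By the choice of the numbers $m_j$, the teeth inserted at the next level do not disturb it.

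Properties 2 and 3 now hold in the network, and each cell meets only finitely many $\overline{U_v}$.

*Step 2: ordering the events.* List the events of track $\ell$ in increasing order of position. For a station, list its incoming wire from the far end, then its junction, then its outgoing wire. Let $\sigma_\ell^-$ be the part of this finite list coming from positions $n\le0$, and $\sigma_\ell^+$ the part coming from positions $n>0$. Let $\sigma_{-1}^+$ list the wire of the empty string from its far end.

The events common to $\sigma_{\ell-1}^+$ and $\sigma_\ell^-$ are exactly the teeth of track $\ell$. They occur in the same order in both lists: first the teeth of $v_{2^\ell}$, last those of $v_1$, and within each group in decreasing order of $i$. The two lists can therefore be merged into one list $\sigma_\ell^*$ that respects both orders.

Apart from the common teeth, one of the two lists uses only rails $1,4$, and the other uses only rails $2,3$. It follows that in the concatenation $\sigma_0^*\sigma_1^*\sigma_2^*\cdots$, any two cells glued along a rail in the network are consecutive among the events using that rail.

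At the end of $\sigma_{\ell+1}^*$, track $\ell$ is finished. Insert there one plain event on its rail $a$, and one on each of the rails $5,\dots,g$. This does not interrupt any gluing of the network. Call the resulting sequence $e_1,e_2,\dots$.

*Step 3: the word.* The blocks in the cell of $e_i$ that meet some $\overline{U_v}$ lie in a finite subword $\mathbf z^{k_i}e_i\mathbf z^{k_i}$. Choose $d_i>k_i+k_{i+1}$. The word
$$e_1\mathbf z^{d_1}e_2\mathbf z^{d_2}e_3\cdots$$
is full, and its manifold contains all these blocks with the same gluings. This gives the required sets in $N$. ∎

## 8. Proof of Theorem A

Apply Lemma 1 to the compact sets $\overline{U_v}$. The probability in Proposition 8(3) solves a Dirichlet problem on $U_v\setminus A_v$, so it depends continuously on the metric of $\overline{U_v}$. With small enough tolerances, properties 2 and 3 persist in $M=\mathbf B^3/\Gamma$. The sets $A_v$ form a locally finite family outside the flaring end.

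Put $D_\ell=\bigcup_{|v|\le\ell}A_v$. Let $\omega\in\{0,1\}^{\mathbb N}$, and write $\omega|\ell$ for its initial string of length $\ell$. Apply property 3 and the strong Markov property successively in $U_{\omega|(k-1)},\dots,U_{\omega|\ell}$. By property 2, this gives
$$\mathbb P_z\big(W\text{ hits }D_\ell,\text{ and does so first in }A_{\omega|\ell}\big)\ge\tfrac34\qquad(k>\ell,\ z\in A_{\omega|k}).\tag{9}$$

### A conformal measure for each branch

Since $\Omega\ne\emptyset$, the Poincaré series converges at 2, and $M$ has a Green function $G$. Choose $o\in A_\emptyset$, and normalize so that $o$ lifts to the origin. By (9) with $\ell=0$ and the superharmonicity of $G(o,\cdot)$, there is $c_0>0$ with
$$G(o,\cdot)\ge c_0\quad\text{on }\bigcup_vA_v.\tag{10}$$

Choose points $q_k\in A_{\omega|k}$. They leave every compact set, so $G(o,q_k)$ is also bounded above for large $k$. A subsequence of $G(q_k,\cdot)$ therefore converges to a positive harmonic function $h_\omega$ on $M$.

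The lift of $h_\omega$ has a unique Poisson representation $\int P(\cdot,\eta)^2d\mu_\omega(\eta)$. By uniqueness and $\Gamma$-invariance, $\mu_\omega$ is 2-conformal.

Harnack's inequality on the compact boundary of the flare and the maximum principle give $G(q_k,\cdot)\le C\,G(o,\cdot)$ on the flare. The same bound holds for $h_\omega$. Near a point of $\Omega$, the lift of $G(o,\cdot)$ at $x$ is at most a constant times
$$(1-|x|)^2\sum_{\gamma\in\Gamma}(1-|\gamma0|)^2 .$$
So the lift of $h_\omega$ tends to zero at every point of $\Omega$, and $\mu_\omega$ is carried by $\Lambda$.

### The measures are uniformly separated

Fix $\ell$ and put $\tau=\tau_{D_\ell}$. Let $h$ be a positive superharmonic function that is continuous near $D_\ell$. Its reduced function
$$Rh(z)=\mathbb E_z[h(W_\tau);\ \tau<\infty]$$
is the Green potential of a positive measure $\sigma_h$ on $D_\ell$. For $|v|=\ell$, define $\Phi_v(h)=\sigma_h(A_v)$.

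This functional is additive in $h$. It is continuous under uniform convergence on $D_\ell$, since $\Phi_v(h)=-\int Rh\,\Delta\theta$ for a smooth cutoff $\theta$ equal to 1 near $A_v$ and to 0 near the rest of $D_\ell$. By (10),
$$0\le\Phi_v(h)\le Rh(o)/c_0\le h(o)/c_0.\tag{11}$$

For $h=G(z,\cdot)$ with $z\notin D_\ell$, symmetry of Green functions shows that $\sigma_h$ is the hitting distribution of $D_\ell$ from $z$. Passing to the limit in (9), we find
$$\Phi_v(h_\omega)\ge\tfrac34\ \text{ if }v=\omega|\ell,\qquad\Phi_v(h_\omega)\le\tfrac14\ \text{ otherwise}.$$

Let $\omega\ne\omega'$, and choose $v=\omega|\ell\ne\omega'|\ell$. The measure $(\mu_\omega-\mu_{\omega'})^+$ is 2-conformal. Its Poisson integral descends to $M$, dominates $h_\omega-h_{\omega'}$, and has value at $o$ equal to its total mass. The negative part is likewise 2-conformal, so additivity and (11) give
$$\|\mu_\omega-\mu_{\omega'}\|\ge c_0/2\tag{12}$$
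in total variation.

### Counting ergodic measures

The 2-conformal probability measures on $\Lambda$ form a compact metrizable convex set in the weak topology. Its extreme points are the ergodic measures.

Suppose there were only countably many. By Choquet's theorem, every 2-conformal measure on $\Lambda$ would be a countable positive combination of them. The cone of these measures would then be separable in total variation, contradicting (12).

The extreme points form a $G_\delta$ set. Being uncountable, this set has the cardinality of the continuum. Distinct ergodic measures are mutually singular, as noted in §2.

Since the Poincaré series converges at 2, all these measures vanish on the conical limit set (see [AFT, §4]). A ray to any other limit point leaves every compact subset of $M$ and stays near the convex core. It therefore exits through the degenerate end $E$. Thus all the measures are carried by $\Lambda_E$.

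### There are no atoms

Suppose $\xi\in\Lambda$ is an atom. Its stabilizer is trivial, because a loxodromic element has derivative of norm different from 1 at its fixed points.

The injectivity radius is bounded above on the convex core [C, Corollary A]. So along the unit speed ray $r(t)$ from $0$ to $\xi$, there are elements $\gamma_t\ne1$ with $d(r(t),\gamma_tr(t))\le C$. Infinitely many of them are distinct, since otherwise one would fix $\xi$.

The function $\log P(\cdot,\xi)$ is 1-Lipschitz and equals $t$ at $r(t)$. Also $d(\gamma_t^{-1}0,r(t))\le t+C$. Hence
$$|\gamma_t'(\xi)|=P(\gamma_t^{-1}0,\xi)\ge e^{-C}.$$
The orbit of $\xi$ then has infinite mass, a contradiction. This completes the proof of Theorem A. ∎

## References

[Ag] I. Agol, *Small 3-manifolds of large genus*, Geom. Dedicata 102 (2003); arXiv:math/0205091.

[AFT] J. W. Anderson, K. Falk and P. Tukia, *Conformal measures associated to ends of hyperbolic $n$-manifolds*, Q. J. Math. 58 (2007), 1–15; arXiv:math/0409582.

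[BP] R. Benedetti and C. Petronio, *Lectures on Hyperbolic Geometry*, Springer, 1992.

[BJ] C. J. Bishop and P. W. Jones, *The law of the iterated logarithm for Kleinian groups*, Contemp. Math. 211 (1997), 17–50.

[BS] S. R. P. Bispo and M. Stadlbauer, *The Martin boundary of an extension by a hyperbolic group*, arXiv:2005.03723.

[BO] F. Bonahon and J.-P. Otal, *Variétés hyperboliques à géodésiques arbitrairement courtes*, Bull. London Math. Soc. 20 (1988), 255–261.

[C] R. D. Canary, *A covering theorem for hyperbolic 3-manifolds and its applications*, Topology 35 (1996), 751–778.

[CEG] R. D. Canary, D. B. A. Epstein and P. Green, *Notes on notes of Thurston*, in London Math. Soc. Lecture Note Ser. 111, 1987, 3–92.

[FMS] K. Falk, K. Matsuzaki and B. O. Stratmann, *Checking atomicity of conformal ending measures for Kleinian groups*, Conform. Geom. Dyn. 14 (2010), 167–183.

[Gr] A. Grigor'yan, *Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds*, Bull. Amer. Math. Soc. 36 (1999), 135–249.

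[L] O. Landesberg, *Horospherically invariant measures and finitely generated Kleinian groups*, arXiv:2008.05429.

[Mag] A. D. Magid, *Deformation spaces of Kleinian surface groups are not locally connected*, Geom. Topol. 16 (2012); arXiv:1003.4541.

[Mas] B. Maskit, *On boundaries of Teichmüller spaces and on Kleinian groups II*, Ann. of Math. 91 (1970), 607–639.

[Sp] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.

[Su] D. Sullivan, *Growth of positive harmonic functions and Kleinian group limit sets of zero planar measure and Hausdorff dimension two*, in Lecture Notes in Math. 894, Springer, 127–144.
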